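\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{prf}[1]
 {\par\medskip\noindent{\bf Proof of {#1}.}}{\hfill\qed\par\medskip}
\numberwithin{equation}{section}
\newcommand{\re}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\pt}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\gm}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\del}{\delta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Chern-Simons-Dirac system in $L^p\times L^q$]
{Sharp global well-posedness and optimal growth for the one dimensional
Chern-Simons-Dirac system in $L^p\times L^q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All Lebesgue spaces $L^p\times L^q$ in which the Chern-Simons-Dirac system
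in $1+1$ dimensions is globally well-posed are determined. The range is
$q\le p\le 2q$ in the null case and $p=2q$ in the non-null case, and
uniqueness is unconditional. The $L^p$ norm of the spinor is shown to grow
at most like $t^{|1-2/p|}$, with a constant independent of the data. For
the standard coupling this estimate is optimal for every
$1\le p\le\infty$. For $p>2$ the exponent is attained by single solutions
with arbitrarily small data.
\end{abstract}
\maketitle

\section{The Chern-Simons-Dirac system on the line}

Our subject is the initial value problem
\begin{equation}\label{CSD}
\left\{
\begin{aligned}
 &i\gm^\mu(\pt_\mu-iA_\mu)\psi=m\psi,\\
 &\pt_tA_1-\pt_xA_0=\psi^*\al\psi,\qquad \pt_tA_0-\pt_xA_1=0,\\
 &\psi(0)=\psi_0,\qquad \A(0)=\A_0,
\end{aligned}\right.
\end{equation}
for a spinor $\psi={}^t(\psi_1,\psi_2)\in\mathbb C^2$ and a gauge field
$\A={}^t(A_0,A_1)\in\re^2$ depending on $t\ge0$ and $x\in\re$. Here $m>0$,
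\[
 \gm^0=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
 \gm^1=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
and $\al$ is $\gm^0$ or $-i\gm^1$ (the null case) or the identity $I$ (the
non-null case). In terms of $\psi_\pm=\psi_1\pm\psi_2$ and
$A_\pm=A_0\mp A_1$ the equations are
\begin{equation}\label{csd}
 (\pt_t\pm\pt_x)\psi_\pm=iA_\mp\psi_\pm-im\psi_\mp,\qquad
 (\pt_t\pm\pt_x)A_\pm=\mp P,
\end{equation}
where
\[
 P=P(\psi_+,\psi_-)=
 \begin{cases}
  \Re(\psi_+\overline{\psi_-}),&\al=\gm^0,\\
  \Im(\psi_+\overline{\psi_-}),&\al=-i\gm^1,\\
  (|\psi_+|^2+|\psi_-|^2)/2,&\al=I.
 \end{cases}
\]
The scaling $(\psi,\A)\mapsto\lam(\psi,\A)(\lam t,\lam x)$ changes $m$ into
$\lam m$ and preserves the $L^1$ norm of the data.

The study of \eqref{CSD} began with Huh \cite{H1}, who treated the standard
coupling $\al=\gm^0$ locally in $L^2$ and globally in $H^1$.
Bournaveas-Candy-Machihara \cite{BCM} proved local well-posedness in
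$H^s\times H^r$ for $-1/2<r\le s\le r+1$, and global well-posedness when
moreover $s\ge0$. The limits of the Sobolev theory were investigated by
Machihara-Okamoto \cite{MOk}.

The closest work to ours is that of Machihara-Ogawa \cite{MO}. In the null
case they proved global well-posedness in $L^p\times L^p$ for
$1\le p\le\infty$, with uniqueness among the solutions whose nonlinear terms
lie in $L^p_{loc}([0,\infty);L^p)$. In the non-null case they obtained it in
$(L^p\cap L^\infty)\times L^p$. Their bound for $\|\psi(t)\|_{L^p}$ is
exponential in $t$. In this paper we find the whole range of Lebesgue
exponents, remove the auxiliary condition for uniqueness and the $L^\infty$
hypothesis, and replace the exponential bound by the optimal one.

By a {\it weak solution} on $[0,T)$ we mean a pair
$(\psi,\A)\in C([0,T);\mathcal D'(\re))$ with the given initial value, such
that $\psi_\pm$, $A_\pm$, $A_\mp\psi_\pm$ and $P$ are locally integrable in
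the open strip $(0,T)\times\re$ and \eqref{csd} holds there in the sense of
distributions. We write $\|\psi\|_p$ for the norm of $(\psi_+,\psi_-)$ in
$L^p(\re\times\{+,-\})$, and likewise for $\A$. Continuity in time with
values in $L^\infty$ is understood in the weak-$*$ sense.

\begin{thm}[the null case]\label{thm;null}
Let $\al=\gm^0$ or $-i\gm^1$, and let $1\le p,q\le\infty$.
\begin{enumerate}
\item For all $\psi_0,\A_0\in L^1_{loc}$ there is a global weak solution.
Every weak solution on $[0,T)$ with the same data coincides with it.
\item Let $q\le p\le2q$. Data in $L^p\times L^q$ give a solution in
$C([0,\infty);L^p\times L^q)$. For every $T>0$ the solution map into
$C([0,T];L^p\times L^q)$ is Lipschitz on bounded sets.
\item For every other pair $(p,q)$ there are arbitrarily small
$\psi_0\in L^p$ such that the solution with $\A_0=0$ has
$\A(t)\notin L^q$ for all small $t>0$.
\end{enumerate}
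\end{thm}

\begin{thm}[the non-null case]\label{thm;nonnull}
Let $\al=I$ and $1\le q\le\infty$.
\begin{enumerate}
\item For $\psi_0,\A_0\in L^1_{loc}$, a weak solution exists on some
interval $[0,T)$ if and only if $\psi_0\in L^2_{loc}$. It is then unique and
global.
\item The conclusion of Theorem \ref{thm;null} (2) holds in
$L^{2q}\times L^q$, and also in $(L^{2q}\cap L^\ell)\times L^q$ for every
$1\le\ell\le\infty$.
\item If $\A_0\in L^q$ and $\A(t)\in L^q$ for one $t>0$, then
$\psi_0\in L^{2q}$.
\end{enumerate}
\end{thm}

Thus \eqref{CSD} is well-posed in $L^p\times L^q$ exactly when
$q\le p\le2q$ in the null case, and exactly when $p=2q$ in the non-null
case. We call these pairs {\it admissible}. The next two theorems concern
the size of the solutions for large times.

\begin{thm}[polynomial bound]\label{thm;upper}
Let $1\le p\le\infty$ and $\sigma=|1-2/p|$. For each of the three couplings,
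every weak solution with $\psi_0\in L^p$ and $\A_0\in L^1_{loc}$ satisfies
\begin{equation}\label{growth}
 \|\psi(t)\|_p\le(1+\sqrt2\,mt)^{\sigma}\|\psi_0\|_p .
\end{equation}
If $(p,q)$ is admissible, then also
$\|\A(t)\|_q\le\|\A_0\|_q+C_m(1+t)^{1+2\sigma}\|\psi_0\|_p^2$.
\end{thm}

\begin{thm}[optimal growth]\label{thm;lower}
Let $\al=\gm^0$ and $\A_0=0$. The following hold with an absolute constant
$c>0$.
\begin{enumerate}
\item For every $1\le p\le\infty$ and $T>0$ there is a nonzero
$\psi_0\in L^p$ with
\[
 \|\psi(T)\|_p\ge c(1+mT)^{|1-2/p|}\|\psi_0\|_p .
\]
\item For every $\mu>0$ there is $\psi_0$ with $\|\psi_0\|_\infty\le\mu$ and
$\|\psi(t)\|_\infty\ge c\mu mt$ for all large $t$.
\item Let $2<p<\infty$ and $\mu>0$, and let $\omega(t)>0$ tend to $0$ as
$t\to\infty$. There is $\psi_0$ with $\|\psi_0\|_p\le\mu$ and
\[
 \limsup_{t\to\infty}\frac{\|\psi(t)\|_p}{\omega(t)\,t^{1-2/p}}=\infty .
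\]
\end{enumerate}
\end{thm}

\noindent{\bf Remark.}
The exponent $|1-2/p|$ is twice the one produced by the dispersive spreading
of a free wave packet. For $p<2$ our examples are large and depend on $T$,
and we do not know whether a single solution attains the exponent. We do not
claim that \eqref{growth} is optimal for the other two couplings, or that
the bound for $\A$ is optimal.
\medskip

The existence theory starts from the fact that a real gauge field does not
enter the estimate of $|\psi_\pm|$ along characteristics. This is Delgado's
observation \cite{D}. It was refined by Candy \cite{C} and became the
intrinsic estimate of \cite{MO}. We use it through majorants depending only
on $x\mp t$, as Selberg \cite{S} does in $L^2$, and we iterate on the single
function $P$. This requires neither smallness nor a non-concentration
argument. The bound \eqref{growth} comes from the charge identity on a light
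cone, which was used for other Dirac systems in \cite{H2,S}.

Most of the work goes into Theorem \ref{thm;lower}. For $\al=\gm^0$ an
oscillating wave $\psi_-$ creates an electric field of one sign, which
raises its own frequency and so decouples it from $\psi_+$. We use this to
connect a pulse of width $1/T$ with a wave of width $T$ within time $T$.

Section 2 introduces null coordinates and a bilinear estimate. Section 3
treats the linear Dirac equation, and Section 4 solves the system on domains
of dependence. Theorems \ref{thm;null}--\ref{thm;upper} are completed in
Section 5. Theorem \ref{thm;lower} is proved in Section 6 for $p\le2$ and in
Section 7 for $p>2$. Throughout, $\del h=h-\tilde h$ denotes the difference
of two corresponding quantities.

\section{Null coordinates and a bilinear estimate}

Put $u=(t-x)/2$ and $v=(t+x)/2$, so that $\pt_u=\pt_t-\pt_x$ and
$\pt_v=\pt_t+\pt_x$. In these coordinates we write
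$(f,g,a,b)=(\psi_+,\psi_-,A_+,A_-)$. Let $\Omega$ be either a triangle
$\{u\le u_1,\ v\le v_1,\ u+v\ge0\}$ or a rectangle
$[u_0,u_1]\times[v_0,v_1]$. Its projections on the axes are denoted by $U$
and $V$, and $R=\max(|U|,|V|)$. We set
$\Omega_u=\{(u',v')\in\Omega:u'\le u\}$ and
\[
 \int^vH=\int_{-\infty}^v(1_\Omega H)(u,v')\,dv',\qquad
 \int^uH=\int_{-\infty}^u(1_\Omega H)(u',v)\,du' .
\]
If $h,H\in L^1(\Omega)$ and $h_v=H$ in distributions, then
$h=h_0(u)+\int^vH$. We call $h_0$ the incoming value and always use this
representative. It is defined for almost every $u$ and all $v$, hence almost
everywhere on every line $t=\text{const}$. The same convention applies to
$h_u=H$.

\begin{lem}\label{lem;bilinear}
If $1\le q\le p\le2q\le\infty$ and $T>0$, then
\[
 \Big\|\int_0^T|F(x)G(x\pm2s)|\,ds\Big\|_{L^q_x}\le C_T\|F\|_p\|G\|_p .
\]
\end{lem}

\begin{prf}{Lemma \ref{lem;bilinear}}
Define $\ell$ by $1/\ell=1/q-1/p$. The hypothesis says that
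$p\le\ell\le\infty$. By Young's inequality, convolution with the indicator
of a bounded interval maps $L^p$ to $L^\ell$. H\"older's inequality finishes
the proof.
\end{prf}

\section{Intrinsic estimates for the Dirac part}

In this section the gauge field is given. We study
\begin{equation}\label{lin}
 f_v=ibf-img,\qquad g_u=iag-imf\qquad\text{in }\Omega,
\end{equation}
where $a,b$ are real, $|a|$ is bounded by an integrable function of $u$, and
$|b|$ by an integrable function of $v$. A solution is required to have
$f,g,bf,ag\in L^1(\Omega)$. The first estimate below is the local form of
the intrinsic estimate of \cite{C,MO}.

\begin{lem}\label{lem;lin}
For incoming values $f_0\in L^1(U)$ and $g_0\in L^1(V)$, the system
\eqref{lin} has a unique solution. With $K=\|f_0\|_1+\|g_0\|_1$ and
$C=C(m,R)$,
\begin{equation}\label{intrinsic}
 |f|\le|f_0(u)|+CK,\qquad |g|\le|g_0(v)|+CK .
\end{equation}
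Suppose that a second set of coefficients and data is given, and that
$\int^v|\del b|+\int^u|\del a|\le\Theta(u)$ with $\Theta$ continuous and
nondecreasing. Then, with $K_\del=\|\del f_0\|_1+\|\del g_0\|_1$,
\begin{equation}\label{diff}
\begin{split}
 |\del f|&\le|\del f_0(u)|+CK_\del+C(|f_0(u)|+K)\Theta(u),\\
 |\del g|&\le|\del g_0(v)|+CK_\del+C(|g_0(v)|+K)\Theta(u).
\end{split}
\end{equation}
\end{lem}

\begin{prf}{Lemma \ref{lem;lin}}
Let $\theta_1=\int^vb$ and $\theta_2=\int^ua$. The integral form of
\eqref{lin} is
\begin{equation}\label{duhamel}
 f=e^{i\theta_1}\Big(f_0-im\int^ve^{-i\theta_1}g\Big),\qquad
 g=e^{i\theta_2}\Big(g_0-im\int^ue^{-i\theta_2}f\Big).
\end{equation}
Eliminating $g$ gives $f=f^{(0)}+\mathcal Vf$, where
$f^{(0)}\in L^1(\Omega)$ and $|\mathcal Vf|\le m^2\iint_{\Omega_u}|f|$. The
norm of $\mathcal V^n$ on $L^1(\Omega)$ is at most $(mR)^{2n}/n!$. Hence
\eqref{duhamel} has a unique integrable solution.

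We claim that for nonnegative $F,G\in L^1(\Omega)$ the inequalities
\begin{equation}\label{ineq}
 F\le F_0(u)+m\int^vG,\qquad G\le G_0(v)+m\int^uF
\end{equation}
imply $\int^vG+\int^uF\le C(\|F_0\|_1+\|G_0\|_1)$. Indeed, with
$D(u)=\iint_{\Omega_u}F$ we have $\int^vG\le\|G_0\|_1+mD(u)$, and therefore
\[
 D(u)\le R\|F_0\|_1+mR^2\|G_0\|_1+m^2R\int_{\inf U}^uD(u')\,du' .
\]
Gronwall's inequality bounds $D$, and so $\int^vG$. The other integral is
symmetric.

The claim with $(F,G)=(|f|,|g|)$ gives \eqref{intrinsic}. This shows that
$bf$ and $ag$ are integrable, so $(f,g)$ solves \eqref{lin}. Next,
\[
 (\del f)_v=i\tilde b\,\del f+i(\del b)f-im\,\del g,
\]
and similarly for $\del g$. Fix $u_*$. The restrictions of $|\del f|$ and
$|\del g|$ to $\Omega_{u_*}$ satisfy \eqref{ineq} with
\[
 F_0=|\del f_0|+(|f_0|+CK)\Theta(u_*),\qquad
 G_0=|\del g_0|+(|g_0|+CK)\Theta(u_*).
\]
We apply the claim and let $u_*$ decrease to $u$ to obtain \eqref{diff}.
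\end{prf}

The constant in \eqref{intrinsic} grows quickly with $R$. For long times we
use the charge instead.

\begin{prop}[intrinsic $L^p$ estimate]\label{prop;Lp}
Let $A_\pm$ be smooth real functions on $\re^2$. The solution of the Dirac
equations in \eqref{csd} with $\psi_0\in C_c^\infty$ satisfies
\eqref{growth} for all $1\le p\le\infty$.
\end{prop}

\begin{prf}{Proposition \ref{prop;Lp}}
We have $(\pt_t+\pt_x)|\psi_+|^2+(\pt_t-\pt_x)|\psi_-|^2=0$. Thus the
propagator $S(t,s)$ is unitary on $L^2$. Integration over the triangle with
apex $(t,x)$ gives
\[
 2\sum_\pm\int_0^t|\psi_\mp(s,x\mp(t-s))|^2ds
 =\sum_\pm\int_{x-t}^{x+t}|\psi_{\pm0}|^2dy\le4t\|\psi_0\|_\infty^2 .
\]
By \eqref{duhamel} and the Cauchy-Schwarz inequality,
\[
 |\psi_\pm(t,x)|\le\|\psi_0\|_\infty+m\int_0^t|\psi_\mp(s,x\mp(t-s))|\,ds
 \le(1+\sqrt2\,mt)\|\psi_0\|_\infty .
\]
The same bound holds for $S(0,t)=S(t,0)^*$. By duality both operators obey
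it in $L^1$ as well. Riesz-Thorin interpolation with $L^2$ gives
\eqref{growth}.
\end{prf}

\section{Existence and uniqueness on domains of dependence}

We now couple \eqref{lin} with
\begin{equation}\label{gauge}
 a=a_0(u)-\int^vP,\qquad b=b_0(v)+\int^uP,\qquad P=P(f,g).
\end{equation}
Let $\nu=1$ in the null case and $\nu=2$ in the non-null case.

\begin{prop}\label{prop;local}
For $f_0,g_0\in L^\nu$ and real $a_0,b_0\in L^1$, the system \eqref{lin},
\eqref{gauge} has exactly one solution with $f,g,bf,ag,P\in L^1(\Omega)$. If
two sets of data have norm at most $M$ and distance $\ep$ in these spaces,
then
\begin{equation}\label{phase}
 \int^v|\del b|+\int^u|\del a|\le C(m,R,M)\,\ep .
\end{equation}
\end{prop}

\begin{prf}{Proposition \ref{prop;local}}
Given a real $\Pi\in L^1(\Omega)$, define $a,b$ by \eqref{gauge} with $\Pi$
in place of $P$. Solve \eqref{lin} by Lemma \ref{lem;lin} and put
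$\Phi(\Pi)=P(f,g)$. This function is integrable by \eqref{intrinsic}.
Solutions correspond exactly to fixed points of $\Phi$.

Take two sets of data and two functions $\Pi,\tilde\Pi$, and set
\[
 F=1+|f_0|+|\tilde f_0|,\qquad G=1+|g_0|+|\tilde g_0|,\qquad
 D(u)=\iint_{\Omega_u}|\del\Pi| .
\]
Lemma \ref{lem;lin} applies with $\Theta=C\ep+2D$. With constants
$C=C(m,R,M)$ that do not depend on $\Pi$ or $\tilde\Pi$, it gives
$|f|+|\tilde f|\le CF(u)$, $|g|+|\tilde g|\le CG(v)$ and
\[
 |\del f|\le|\del f_0|+CF(u)(\ep+D(u)),\qquad
 |\del g|\le|\del g_0|+CG(v)(\ep+D(u)).
\]
Now $|\del P|\le C(G|\del f|+F|\del g|)$ in the null case, and
$|\del P|\le C(F|\del f|+G|\del g|)$ in the non-null case. In both cases
\begin{equation}\label{volterra}
 \iint_{\Omega_u}|\del P|\le C\ep+C\int_{\inf U}^uF(u')^\nu D(u')\,du' .
\end{equation}
For equal data, iteration shows that $\Phi^n$ has Lipschitz constant at most
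$(C\|F\|_\nu^\nu)^n/n!$ on the whole of $L^1(\Omega;\re)$. So $\Phi$ has a
unique fixed point. For two solutions the left side of \eqref{volterra} is
$D(u)$. Gronwall's inequality gives $D\le C\ep$, and \eqref{phase} follows.
\end{prf}

The signs of the terms in \eqref{lin} and \eqref{gauge} played no role.
Hence we may also solve backward in time, or from any two adjacent sides of a
rectangle.

\begin{prf}{part (1) of Theorems \ref{thm;null} and \ref{thm;nonnull}}
Let $\psi_0\in L^\nu_{loc}$ and $\A_0\in L^1_{loc}$. The solutions on the
triangles based on $t=0$ agree on overlaps. They define a solution in
$C(\re;L^1_{loc})$ all of whose terms are locally integrable on $\re^2$. By
\eqref{intrinsic}, $\psi(t)\in L^\nu_{loc}$ for every $t$.

Conversely, take any weak solution on $[0,T)$. By integration along
characteristics it belongs to $C((0,T);L^1_{loc})$. Choose $t_0\in(0,T)$
with $\psi(t_0)\in L^\nu_{loc}$; for $\nu=2$ this is possible because $P$ is
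locally integrable. The compact triangles based on $t=t_0$ with apex in the
open strip cover that strip. By Proposition \ref{prop;local}, our solution
agrees there with the solution on $\re^2$ issued from time $t_0$. By
continuity the latter takes the value $(\psi_0,\A_0)$ at $t=0$. Hence
$\psi_0\in L^\nu_{loc}$, and all terms are locally integrable up to $t=0$.
Proposition \ref{prop;local} now identifies it with the solution of the
first paragraph.
\end{prf}

\section{Time global well-posedness and the sharp range}

Fix $T>0$. For a function $\phi$ on $\re$ put
\[
 \phi^\sharp(x)=|\phi(x)|+\int_{|y-x|\le2T+1}|\phi(y)|\,dy .
\]
Then $\|\phi^\sharp\|_\ell\le C_T\|\phi\|_\ell$ for $1\le\ell\le\infty$. We
use the triangles with bases $[j-T,j+1+T]$, $j\in\mathbb Z$, which cover the
strip $0\le t\le T$. In this strip \eqref{intrinsic} and \eqref{gauge} give
\begin{gather}
 |\psi_\pm(t,x\pm t)|\le C\psi_0^\sharp(x),\qquad C=C(m,T),\label{major}\\
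 A_\pm(t,x\pm t)=A_{\pm0}(x)\mp\int_0^tP(s,x\pm s)\,ds.\label{Aformula}
\end{gather}

\subsection{Admissible exponents}

\begin{prf}{part (2) of Theorems \ref{thm;null} and \ref{thm;nonnull}}
Let $(p,q)$ be admissible. Define
\[
 \mathcal B_\pm(F,G)(x)=\int_0^T
 \big(F(x)G(x\pm2s)+G(x)F(x\pm2s)\big)\,ds
\]
in the null case, and
\[
 \mathcal B_\pm(F,G)(x)=\int_0^T\big((FG)(x)+(FG)(x\pm2s)\big)\,ds
\]
in the non-null case. These maps are bounded from $L^p\times L^p$ to $L^q$,
by Lemma \ref{lem;bilinear} and by H\"older's inequality respectively. From
\eqref{major},
\begin{equation}\label{Pbound}
 \Big\|\int_0^T|P(s,x\pm s)|\,ds\Big\|_{L^q_x}
 \le C\|\mathcal B_\pm(\psi_0^\sharp,\psi_0^\sharp)\|_q\le C\|\psi_0\|_p^2 .
\end{equation}
So $\psi_\pm(t,x\pm t)$ and $A_\pm(t,x\pm t)$ are dominated by fixed
functions in $L^p$ and $L^q$. They are continuous in $t$ for almost every
$x$. Dominated convergence and the continuity of translations give
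$(\psi,\A)\in C([0,T];L^p\times L^q)$.

Take two data of norm at most $M$ and at distance $\ep$ in $L^p\times L^q$.
Since $p\ge\nu$, the estimate \eqref{phase} holds on all our triangles with
one constant. By \eqref{diff},
\begin{equation}\label{majordiff}
 |\del\psi_\pm(t,x\pm t)|\le Cw(x),\qquad
 w=(\del\psi_0)^\sharp+\ep\psi_0^\sharp .
\end{equation}
Then \eqref{Aformula} gives
\[
 |\del A_\pm(t,x\pm t)|\le|\del A_{\pm0}(x)|
 +C\mathcal B_\pm(w,\psi_0^\sharp+\tilde\psi_0^\sharp)(x).
\]
As $\|w\|_p\le C\ep$, the Lipschitz estimate follows. The pointwise bounds
\eqref{major} and \eqref{majordiff} control any further $L^\ell$ norm of the
spinor in the same way.
\end{prf}

\begin{prf}{Theorem \ref{thm;upper}}
Fix a triangle $\Omega$ based on $t=0$. Approximate $A_{\pm0}$ in $L^1$ on
its base, and $P$ in $L^1(\Omega)$, by real test functions. Formula
\eqref{Aformula} then defines smooth gauge fields. Approximate $\psi_0$ by
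truncation and mollification. This does not increase the $L^p$ norm, and it
converges in $L^1$ and almost everywhere on the base. By \eqref{diff}, the
corresponding linear solutions converge to $\psi$ almost everywhere on each
time slice of $\Omega$. Proposition \ref{prop;Lp} and Fatou's lemma give
\eqref{growth} on that slice, and we let $\Omega$ increase.

For $\A$, apply \eqref{Aformula} and \eqref{Pbound} on successive unit time
intervals. This gives
$\|\A(t)\|_q\le\|\A_0\|_q+C\sum_{0\le n\le t}\|\psi(n)\|_p^2$, and we insert
\eqref{growth}.
\end{prf}

\subsection{Null case outside the range}

\begin{prf}{Theorem \ref{thm;null} (3)}
Let $T=1$, $\A_0=0$ and $\psi_0\in L^p$. Then
$\kappa(t)=\sup_x\int_{x-t}^{x+t}\psi_0^\sharp$ tends to $0$ as $t\to0$. The
phases in \eqref{duhamel} are bounded by $\iint|P|$ over the triangle with
apex $(t,x)$. By \eqref{major} this is at most $C\kappa(t)^2$. Therefore
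\begin{equation}\label{short}
 |\psi_\pm(t,x)-\psi_{\pm0}(x\mp t)|
 \le C\kappa(t)^2|\psi_{\pm0}(x\mp t)|+C\int_{x-t}^{x+t}\psi_0^\sharp\,dy .
\end{equation}
Fix $\ep>0$ and unimodular numbers $\xi_\pm$ with $P(\xi_+,\xi_-)=1$.

If $p>2q$, take $\psi_{\pm0}=\xi_\pm w$ with
$w=\ep(1+|x|)^{-1/(2q)}\in L^p$. Here $\psi_0^\sharp\le Cw$, and
$w(x+y)/w(x)\to1$ uniformly as $y\to0$. By \eqref{short},
$P(s,x+s)=w(x)^2(1+o(1))$ as $s\to0$, uniformly in $x$. So
$|A_+(t,x+t)|\ge tw(x)^2/2$ for small $t$, while $w^2\notin L^q$.

If $p<q$, choose $1/q<\beta<1/p$. Take
$\psi_{+0}=\ep\xi_+x^{-\beta}1_{(0,1)}$ and $\psi_{-0}=\ep\xi_-1_{(0,3)}$.
By \eqref{short}, $P(s,x+s)=\ep^2x^{-\beta}(1+o(1))$ uniformly for $0<x<1$.
Again $A_+(t)\notin L^q$ for small $t>0$.
\end{prf}

\subsection{Non-null case outside the range}

\begin{prf}{Theorem \ref{thm;nonnull} (3)}
Take $T=t$. By \eqref{Aformula}, the functions
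$H_\pm(x)=\int_0^tP(s,x\pm s)\,ds$ belong to $L^q$. Applying \eqref{major}
backward from a time $s\in(0,t)$, we get
$|\psi_{\pm0}(x)|\le C\psi(s)^\sharp(x\pm s)$. We square this, use the
Cauchy-Schwarz inequality and $2P=|\psi_+|^2+|\psi_-|^2$, and integrate in
$s$. The result is $t|\psi_{\pm0}|^2\le CH_\pm^\sharp\in L^q$.
\end{prf}

\section{Optimal growth for $1\le p\le2$}

From now on $\al=\gm^0$, and by scaling $m=1$. Constants $c,C$ are absolute
unless stated otherwise. The system \eqref{csd} is invariant under the time
reversal
\begin{equation}\label{reverse}
 \psi_\pm(t,x)\mapsto\overline{\psi_\mp(-t,x)},\qquad
 A_\pm(t,x)\mapsto A_\mp(-t,x).
\end{equation}
Hence \eqref{growth} gives
$\|\psi(T)\|_p\ge(1+\sqrt2T)^{-\sigma}\|\psi_0\|_p$. This proves Theorem
\ref{thm;lower} (1) when $p=2$, and also when $T$ is bounded by an absolute
constant. We may thus assume that $T$ is large.

\subsection{A reduced system}

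We build our examples in the gauge $A_-=0$, where the equations are
\begin{equation}\label{red}
 f_v=-ig,\qquad g_u=iBg-if,\qquad B_v=-2\Re(f\bar g).
\end{equation}
Here $B$ is real, and all terms and incoming values are required to be
integrable. Two solutions can be glued along a line $u=\text{const}$ if
their values of $g$ agree there. They can be glued along $v=\text{const}$ if
their values of $f$ and $B$ agree.

\begin{lem}\label{lem;gauge}
{\rm(1)} Prescribe integrable values of $(f,B)$ on a side $v=\text{const}$
of a rectangle, and of $g$ on a side $u=\text{const}$. Then \eqref{red} has
a solution on the rectangle, and it satisfies \eqref{intrinsic}.

{\rm(2)} Let $(f,g,B)$ solve \eqref{red} on a triangle with base
$\{t_0\}\times J$ and two characteristic sides, pointing to the future or to
the past. Let $\Sigma_s$ be its section at $|t-t_0|=s$. There is a spinor
$\phi$ supported in $J$, with $\|\phi\|_p=\|(f,g)\|_{L^p(\Sigma_0)}$, such
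that every solution of \eqref{CSD} with $\A_0=0$ and $\psi_0=\phi$ on $J$
satisfies $\|\psi(s)\|_p\ge\|(f,g)\|_{L^p(\Sigma_s)}$.
\end{lem}

\begin{prf}{Lemma \ref{lem;gauge}}
In both parts, integrals start from the sides that carry the data.

(1) Apply Proposition \ref{prop;local} with $b_0=0$ and with $a_0$ the
prescribed value of $B$. Put $\chi=\int^vb$, so that $\chi_u=\int^vP$. Then
$(e^{-i\chi}f,e^{-i\chi}g,a-\chi_u)$ is the required solution.

(2) Put $P=\Re(f\bar g)$, $a=-\int^vP$ and $b=\int^uP$. Since
$b_u=P=(a-B)_v$, there is a real $\chi\in W^{1,1}$ with $\chi_v=b$ and
$\chi_u=a-B$. Then $(e^{i\chi}f,e^{i\chi}g,a,b)$ solves \eqref{csd} on the
triangle, and its gauge field vanishes on the base. Translate $t_0$ to $0$,
and apply \eqref{reverse} if the triangle points to the past. The claim now
follows from the uniqueness in Proposition \ref{prop;local}.
\end{prf}

\subsection{A spreading solution}

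\begin{prf}{Theorem \ref{thm;lower} (1) for $1\le p<2$}
Let $\lam>0$. We construct a solution of \eqref{red} on the triangle
$\{u\le T,\ v\le T,\ u+v\ge0\}$ in three pieces.

{\it The square $0\le u,v\le T$.} With $N(u)=2\lam\sqrt u$, put
\begin{equation}\label{explicit}
 g=\lam e^{iNv},\qquad f=-g/N,\qquad B=N'v-1/N .
\end{equation}
Since $N'=2\lam^2/N$, this solves \eqref{red}. Note that $|g|=\lam$, whereas
$|f|=1/(2\sqrt u)$ is independent of $\lam$.

{\it The region $u\le0$.} Fix a real $\varphi\in C_c^\infty(\re)$ with
$\varphi=1$ on $[0,1]$ and $\int\varphi=0$. Set
\[
 \Gamma(y,z)=\frac1{2\pi}\int_\re\hat\varphi(k)e^{i(y/k+kz)}\,dk .
\]
Both $\hat\varphi$ and $\hat\varphi/k$ are Schwartz functions. The function
$\Gamma$ is real, $\Gamma_{yz}=-\Gamma$, and $\Gamma(0,z)=\varphi(z)$. We
integrate by parts twice using $e^{iy/k}=iy^{-1}k^2\pt_ke^{iy/k}$. The
factor $k^2$ removes the boundary terms at $k=0$, and we find
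\[
 |\Gamma|+|\Gamma_y|\le C(1+|y|)^{-2},\qquad 0\le z\le1 .
\]
Put $g=\lam\Gamma(Tu,v/T)$, $f=ig_u$ and $B=0$. Since $\Re(f\bar g)=0$, this
solves \eqref{red}. On $u=0$ we have $g=\lam$, which matches
\eqref{explicit}. On the part $0<x<2T$ of the base,
$|f|+|g|\le C\lam T(1+Tx)^{-2}$. The $L^p$ norm there is at most
$C\lam T^{1-1/p}$.

{\it The region $v\le0$.} We use Lemma \ref{lem;gauge} (1) on
$[0,T]\times[-T,0]$ with
\[
 f(u,0)=-\frac1{2\sqrt u},\qquad B(u,0)=-\frac1{N(u)},\qquad g(0,v)=0 .
\]
This matches \eqref{explicit} on $v=0$. By \eqref{intrinsic},
$|f|+|g|\le u^{-1/2}+C_T$, where $C_T$ does not depend on $\lam$. Because
$p<2$, the $L^p$ norm on the part $-2T<x<0$ of the base is at most a
constant $C_{T,p}$ independent of $\lam$.

The section $t=T$ lies in the square and has length $2T$. Lemma
\ref{lem;gauge} (2) therefore gives a solution of \eqref{CSD} with
\[
 \|\psi_0\|_p\le C\lam T^{1-1/p}+C_{T,p},\qquad
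 \|\psi(T)\|_p\ge\lam(2T)^{1/p}.
\]
For large $\lam$ the ratio is at least $cT^{2/p-1}$.
\end{prf}

\section{Optimal growth for $2<p\le\infty$}

For $p>2$ we want to run such a solution backward in time. Two changes are
needed. The singularity $u^{-1/2}$ is no longer in $L^p$. Also, to allow
small data, $f$ must be small along the whole line on which the data will be
read. We first replace \eqref{explicit} by a wave whose frequency varies
with $v$. We then continue it to $u<0$ by a monotonicity formula.

Where $g\ne0$ we write
\[
 g=re^{i\theta},\qquad f=Ze^{i\theta},\qquad Z=X+iY,\qquad N=\theta_v .
\]
For classical solutions, \eqref{red} is equivalent to $B=\theta_u+X/r$
together with
\begin{equation}\label{polar}
 Z_v+iNZ=-ir,\qquad r_u=Y,\qquad N_u=-2rX-(X/r)_v .
\end{equation}
The first equation says that $X_v=NY$ and $Y_v=-NX-r$. Throughout this
section
\[
 L=8\log T,\qquad \lam\ge L^7,\qquad
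 h_0(u,v)=4u+\frac1{16}+e^{L(v-1/2)},
\]
and $T$ exceeds a large absolute constant.

\subsection{A self-accelerating wave}

\begin{prop}\label{prop;wave}
The system \eqref{red} has a solution on $[0,2T^2]\times[0,1]$ such that
$|g|\le2\lam$, $|f|\le2h_0^{-1/2}$ and
\begin{equation}\label{g0}
 g(0,v)=\lam\exp\Big(i\lam\int_0^vh_0(0,v')^{1/2}dv'\Big).
\end{equation}
\end{prop}

We look for a solution with $r\approx\lam$, $N^2/r^2\approx h_0$ and
$Z\approx-r/N$. The error terms are small but lose a derivative, so we take
$v$ complex. The weighted norm follows Walter's proof of the
Cauchy-Kowalevsky theorem \cite{W}. The equation for $Z$ is integrated along
progressive paths, as in the Liouville-Green theory \cite{O}.

\begin{prf}{Proposition \ref{prop;wave}}
{\it Step 1. The function space.} For $0\le u\le2T^2$ and $v\in\mathbb C$
put
\begin{gather*}
 \rho(u)=1-L^{-1}\log(1+u)\in[1/2,1],\\
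 d(u,v)=\rho(u)+\min\{1-\Re v,\ \Re v-3L|\Im v|\}.
\end{gather*}
The set $D_u=\{v:d(u,v)>0\}$ shrinks as $u$ increases. It is the open
triangle with vertices
\[
 -\rho,\qquad v_+=1+\rho+i\,\frac{1+2\rho}{3L},\qquad\overline{v_+} .
\]
The function $d$ is concave and $4L$-Lipschitz in $v$. It is at most $3/2$,
and it is at least $1/2$ on $[0,1]$. Since $d_u=-1/(L(1+u))$, for $v\in D_u$
we have
\begin{equation}\label{dint}
 \int_0^u\frac{d(u',v)^{-1/2}}{1+u'}\,du'\le3L,\qquad
 \int_0^u\frac{d(u',v)^{-3/2}}{1+u'}\,du'\le2L\,d(u,v)^{-1/2}.
\end{equation}
For $y$ holomorphic on $D_u$, Cauchy's estimate on a disc of radius $d/(8L)$
shows that
\begin{equation}\label{cauchy}
 |y|\le d^{-1/2}\ \text{ on }D_u\quad\Longrightarrow\quad
 |y_v|\le CLd^{-3/2}\ \text{ on }D_u .
\end{equation}
On $D_u$ we have $L|\Im v|<1$, and $\arg h_0$ lies between $0$ and $L\Im v$.
Moreover
\begin{equation}\label{h0}
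\begin{gathered}
 c\,h_0(u,\Re v)\le|h_0(u,v)|\le h_0(u,\Re v),\\
 |h_0|\ge c(1+u),\qquad|\pt_vh_0|\le CL|h_0| .
\end{gathered}
\end{equation}

Consider the pairs $w=(\eta,\zeta)$ that are continuous on
$\{(u,v):v\in D_u\}$, holomorphic in $v$ and real for real $v$, with
\[
 \|w\|=\sup\big(|w|+d^{1/2}|w_v|\big)<\infty .
\]
They form a real Banach space. We work in the ball $\|w\|\le L^{-2}$ and set
\[
 h=h_0(1+\eta),\qquad r=\lam e^\zeta,\qquad N=rh^{1/2},
\]
with the principal square root. Then $|N|$ is comparable to
$\lam|h_0|^{1/2}$, and $\arg N=\frac12\arg h_0+O(L^{-2})$.

\smallskip
{\it Step 2. Inverting $\pt_v+iN$.} Fix $u$ and $v\in D_u$. Let
$\mathcal C_v$ go straight from $v_+$ to $v^\circ=\Re v+i|\Im v|$, and then
vertically down to $v$. Its direction is $-e^{i\beta}$, with
$\arctan\frac1{3L}\le\beta\le\frac\pi2$ on the first segment and
$\beta=\frac\pi2$ on the second. The first segment lies in the closed upper
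half plane, where $0\le\arg h_0\le1$. Hence $\sin(\beta+\arg N)\ge c/L$ on
both segments. Also $\Re z\ge\Re v$ for $z\in\mathcal C_v$, so that
$|h_0(z)|\ge c|h_0(v)|$. It follows that
\[
 E(v,z)=\exp\Big(-i\int_z^vN\Big)\quad\text{satisfies}\quad
 |E(v,z)|\le e^{-\kappa s},\qquad\kappa=\frac{c\lam|h_0(v)|^{1/2}}L,
\]
where $s$ is the length of the path from $z$ to $v$.

For holomorphic $S$ define $\mathcal KS(v)=\int_{\mathcal C_v}E(v,z)S(z)\,dz$.
We claim that, for $k=0$ and $k=1/2$,
\begin{equation}\label{K}
 |S|\le(|h_0|d)^{-k}\quad\Longrightarrow\quad
 |\mathcal KS|\le CL\lam^{-1}|h_0|^{-1/2}(|h_0|d)^{-k}.
\end{equation}
On the vertical segment $d(z)\ge d(v)$. Let $l$ be the length of the first
segment. On it, concavity gives $d(z)\ge(1-s/l)d(v)$ at distance $s$ from
$v^\circ$. The claim now follows from
\[
 \int_0^le^{-\kappa s}(1-s/l)^{-1/2}ds
 \le\frac{\sqrt2}\kappa+2le^{-\kappa l/2}\le\frac C\kappa .
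\]

Between two segments joining $v_+$ to points of $D_u$, the integrand of
$\mathcal KS$ is $O(|z-v_+|^{-1/2})$. By Cauchy's theorem we may therefore
replace $\mathcal C_v$ by any polygonal path from $v_+$ to $v$ through
$D_u$. Consequently $\mathcal KS$ is holomorphic, solves $y_v+iNy=S$, and
tends to $0$ at $v_+$ along segments. If $S$ is continuous in $(u,v)$, so is
$\mathcal KS$, by dominated convergence. Any other holomorphic solution $y$
differs from $\mathcal KS$ by a multiple of $E(v,v_+)$. Hence
\begin{equation}\label{ode}
 |y(v)|\le|\mathcal KS(v)|+\lim_{z\to v_+}|y(z)|,
\end{equation}
where the limit is taken along a segment.

\smallskip
{\it Step 3. The function $Z$.} Put
\[
 W=\mathcal K(\pt_vh^{-1/2}),\qquad Z=W-h^{-1/2}.
\]
Then $Z_v+iNZ=-ir$. We have $|\pt_vh^{-1/2}|\le CL(|h_0|d)^{-1/2}$, so
\eqref{K} with $k=1/2$ bounds $W$. For $Z$ we use \eqref{ode} and \eqref{K}
with $k=0$, noting that the limit of $|Z|$ at $v_+$ is at most
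$C|h_0(v)|^{-1/2}$. We obtain
\begin{equation}\label{WZ}
 |W|\le CL^2\lam^{-1}|h_0|^{-1}d^{-1/2},\qquad|Z|\le CL|h_0|^{-1/2}.
\end{equation}
For two elements of the ball, $|\del N|\le C\lam|h_0|^{1/2}\|\del w\|$, and
so
\begin{align*}
 |(\pt_v+iN)\del W|&=|\pt_v\del(h^{-1/2})-i(\del N)\tilde W|
   \le CL^2\|\del w\|(|h_0|d)^{-1/2},\\
 |(\pt_v+iN)\del Z|&=|\del r+(\del N)\tilde Z|\le CL\lam\|\del w\| .
\end{align*}
The limits of $\del W$ and $\del Z$ at $v_+$ are $0$ and
$O(|h_0(v)|^{-1/2}\|\del w\|)$. By \eqref{K} and \eqref{ode}, the
differences $\del W,\del Z$ satisfy \eqref{WZ} with an extra factor
$L\|\del w\|$.

\smallskip
{\it Step 4. The contraction.} Extend the real and imaginary parts from the
real axis by
\[
 W_1=\frac{W(v)+\overline{W(\bar v)}}2,\qquad
 Y=\frac{W(v)-\overline{W(\bar v)}}{2i},\qquad
 X=\frac{Z(v)+\overline{Z(\bar v)}}2 .
\]
Then $X=W_1-h^{-1/2}$, $Z=X+iY$ and $X_v=NY$. The functions $W_1,Y$ obey the
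bounds for $W$, and $X$ obeys those for $Z$. Using $h=N^2/r^2$ and $X_v=NY$,
we can write the last two equations of \eqref{polar} as
\[
 \zeta_u=\frac Yr,\qquad h_u=4+Q,\qquad
 Q=-4h^{1/2}W_1-\frac{4hY}r+\frac{2h^{1/2}X\zeta_v}{r^2}.
\]
They hold, with $w=0$ at $u=0$, if $w$ is a fixed point of
\[
 \Psi(w)=\Big(\frac1{h_0}\int_0^uQ\,du',\ \int_0^u\frac Yr\,du'\Big).
\]
By \eqref{h0} and \eqref{WZ},
\[
 |Q|+(1+u)|Y/r|\le CL^2\lam^{-1}d^{-1/2}.
\]
Then \eqref{cauchy} gives
\[
 |Q_v|+(1+u)|(Y/r)_v|\le CL^3\lam^{-1}d^{-3/2}.
\]
The differences satisfy both bounds with an extra factor $L\|\del w\|$. Now
$|h_0(u,v)|\ge c(1+u')$ for $u'\le u$. So \eqref{dint} and \eqref{h0} yield
\[
 \|\Psi(w)\|\le CL^4\lam^{-1},\qquad
 \|\Psi(w)-\Psi(\tilde w)\|\le CL^5\lam^{-1}\|\del w\| .
\]
Since $\lam\ge L^7$ and $L$ is large, $\Psi$ is a contraction of the ball.

Restrict the fixed point to $0\le v\le1$, and put $\theta=\int_0^vN\,dv'$
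and $B=\theta_u+X/r$. This gives a classical solution of \eqref{red}
satisfying \eqref{g0}. Finally $|g|=r\le2\lam$, and
$|f|\le h^{-1/2}+|W|\le2h_0^{-1/2}$ by \eqref{WZ}, because $d\ge1/2$.
\end{prf}

\subsection{Concentration}

\begin{lem}\label{lem;focus}
Solve \eqref{red} on $[-\frac14,0]\times[0,1]$ by Lemma \ref{lem;gauge} (1),
with \eqref{g0} on $u=0$ and $f=B=0$ on $v=1$. Then $|g|\le4\lam/3$, and for
some $v_*\in\{0,\frac14\}$,
\[
 \int_{-1/4}^0|f(u,v_*)|\,du\ge\frac\lam{256}.
\]
\end{lem}

\begin{prf}{Lemma \ref{lem;focus}}
The solution is bounded by \eqref{intrinsic}. The equations give
$\sup|f|\le\sup|g|$ and $\big||g|-\lam\big|\le\frac14\sup|f|$. Hence
\begin{equation}\label{rbound}
 \tfrac23\lam\le r\le\tfrac43\lam,\qquad|Y|\le|f|\le\tfrac43\lam\le2r .
\end{equation}
The functions $f$ and $B$ are Lipschitz in $v$, uniformly in $u$. The
equation for $g$ then shows that $g$ is Lipschitz in both variables. So
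$f,B,f_v,B_v$ are continuous, and therefore $g_v$ and $g_{vu}$ are
continuous. This justifies the following computation.

We have $g_{vu}=iBg_v+iB_vg-g$, $B_v=-2rX$ and $\Re(ig\overline{g_v})=Nr^2$.
Since $-NX=r+Y_v$,
\[
 \pt_u|g_v|^2=-4r^3NX-2rr_v=4r^3(r+Y_v)-2rr_v .
\]
Together with $r_u=Y$ this gives the identity
\begin{equation}\label{monotone}
 \pt_u\frac{|g_v|^2}{r^3}
 =4r+\pt_v\Big(4Y+\frac2r\Big)-\frac{3Y}r\,\frac{|g_v|^2}{r^3}.
\end{equation}
Put
\[
 \mathcal E(u)=\int_0^{1/4}\frac{|g_v|^2}{r^3}\,dv,\qquad
 H(u)=|f(u,0)|+|f(u,\tfrac14)| .
\]
By \eqref{rbound} and \eqref{monotone},
\[
 \mathcal E'+6\mathcal E\ge\frac{2\lam}3-\frac3\lam-4H\ge\frac\lam2-4H .
\]
Multiply by $e^{6u}$ and integrate over $[-\frac14,0]$. As $\mathcal E\ge0$
and $(1-e^{-3/2})/12\ge1/16$, we get
\[
 \mathcal E(0)\ge\frac\lam{16}-4\int_{-1/4}^0H\,du .
\]
On the other hand, $h_0(0,v)\le\frac1{16}+T^{-2}\le\frac18$ for
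$v\le\frac14$. Thus $\mathcal E(0)=\lam\int_0^{1/4}h_0(0,v)\,dv\le\lam/32$.
We conclude that $\int H\,du\ge\lam/128$.
\end{prf}

\subsection{Growing solutions}

\begin{prop}\label{prop;block}
For $T$ large and $\lam\ge(8\log T)^7$, there is a spinor $\phi$ supported
in a bounded interval $J$ with the following property. For $2<p\le\infty$,
and for every solution of \eqref{CSD} with $\A_0=0$ and $\psi_0=\phi$ on
$J$,
\[
 \|\phi\|_p\le C_0\lam T^{1/p-1/2},\qquad
 \|\psi(T)\|_p\ge c\lam T^{1/2-1/p},
\]
where $C_0$ and $c$ are absolute.
\end{prop}

\begin{prf}{Proposition \ref{prop;block}}
Let $\Lambda=T/(1-v_*)\in[T,4T/3]$, and consider the triangle
\[
 \mathcal T=\{u\ge-\tfrac14,\ v\ge0,\ u/\Lambda^2+v\le1\}.
\]
On it we use the solution of Proposition \ref{prop;wave} for $u\ge0$, that
of Lemma \ref{lem;focus} for $u<0$, $v\le1$, and zero for $v>1$. These
pieces glue to a solution of \eqref{red}.

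The system \eqref{red} is invariant under the Lorentz boost
\[
 (f,g,B)(u,v)\mapsto
 (\Lambda^{1/2}f,\Lambda^{-1/2}g,\Lambda B)(\Lambda u,v/\Lambda).
\]
The boost carries the point $(u,v)\in\mathcal T$ to
$t=\Lambda v+u/\Lambda$, $x=\Lambda v-u/\Lambda$. The image of $\mathcal T$
points to the past. Its base lies on $t=\Lambda$ and has length at most $3T$.

On this base the solution vanishes where $u<0$. Where $u\ge0$ we have
$h_0\ge T^2$. Indeed, either $v\ge3/4$ and $e^{L(v-1/2)}\ge T^2$, or $v<3/4$
and $4u\ge\Lambda^2$. By Proposition \ref{prop;wave}, the boosted spinor is
bounded by $C\lam T^{-1/2}$ on the base. Its $L^p$ norm there is at most
$C_0\lam T^{1/p-1/2}$.

The section $t=\Lambda-T=\Lambda v_*$ contains the images of the points
\[
 (u,\ v_*-u/\Lambda^2),\qquad-\tfrac14\le u\le0 .
\]
They fill an interval of length $1/(2\Lambda)$. Since
$|f_v|\le4\lam/3$, the value of $f$ at such a point differs from $f(u,v_*)$
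by at most $\lam/(3T^2)$. By Lemma \ref{lem;focus}, the mean of
$\Lambda^{1/2}|f|$ over this interval is at least $\lam\Lambda^{1/2}/128$.
By H\"older's inequality its $L^p$ norm is at least $c\lam T^{1/2-1/p}$.
Lemma \ref{lem;gauge} (2) completes the proof.
\end{prf}

\begin{prf}{Theorem \ref{thm;lower} for $2<p\le\infty$}
Part (1) is Proposition \ref{prop;block} with $\psi_0=\phi$.

For (2), apply the proposition with $T=n$ and $\lam=\mu n^{1/2}/C_0$. This
is allowed for all large integers $n$. Translate the resulting spinors so
that their intervals are disjoint, and let $\psi_0$ be their sum. Then
$\|\psi_0\|_\infty\le\mu$, and $\|\psi(n)\|_\infty\ge c\mu n$ for all large
$n$. For $n-1\le t\le n$, the bound \eqref{growth} gives
$\|\psi(n)\|_\infty\le(1+\sqrt2)\|\psi(t)\|_\infty$. This proves (2).

For (3), choose $T_n\to\infty$ so quickly that $\omega(T_n)\le4^{-n}$ and
\[
 \lam_n=2^{-n}\mu\,T_n^{1/2-1/p}/C_0\ge(8\log T_n)^7,\qquad n\ge1 .
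\]
This is possible because $p>2$. Again let $\psi_0$ be the sum of the
corresponding spinors, placed on disjoint intervals. Then
$\|\psi_0\|_p\le\mu$, and
\[
 \|\psi(T_n)\|_p\ge c\,2^{-n}\mu\,T_n^{1-2/p}
 \ge c\,2^n\mu\,\omega(T_n)\,T_n^{1-2/p},
\]
which proves (3).
\end{prf}

\end{document}
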